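\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=magenta]{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\dq}{\int\!\frac{d^{3}q}{(2\pi)^{3}}\,}
\begin{document}
\title{Lorentz-violating electron couplings in bound systems: limits from a trapped ion and from helium-3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the CPT-odd coupling $\xi_{\mu}\tilde F^{\mu\nu}\bar\psi\gamma_{\nu}\psi$ of the electron, with $\xi_{\mu}=\bar g(k_{AF})_{\mu}$, using the fields inside ions and nuclei. A recent study of cyclotron motion gave $\xi\lesssim2.32\times10^{4}\,\mathrm{eV}^{-1}$, while scattering and hydrogen spectroscopy reach $10^{-12}$--$10^{-14}\,\mathrm{eV}^{-1}$. We first obtain the spin splitting of a hydrogenlike ion to first order in $\xi_\mu$ and to all orders in $Z\alpha$. The Penning-trap $g$ factor of $^{118}\mathrm{Sn}^{49+}$ then limits the component along the trap axis to $4\times10^{-21}\,\mathrm{eV}^{-1}$. We next show that electron vacuum polarization transmits the coupling to nuclei, where it produces a finite two-nucleon interaction that makes the spin of $^{3}$He precess. Evaluating this interaction in the impulse approximation, with no other source of Lorentz violation, we find from K--$^{3}$He comagnetometer data that the equatorial components obey $\xi_{\perp}\lesssim6\times10^{-35}\,\mathrm{eV}^{-1}$. The polar component, and a background that is time-like in the frame of the cosmic microwave background, are limited at the level of $10^{-32}\,\mathrm{eV}^{-1}$. The equatorial result is about twenty orders of magnitude below the earlier direct limits.
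\end{abstract}
\pacs{11.30.Cp, 11.30.Er, 12.20.Ds}
\maketitle

\section{Introduction}
\label{Intro}
Lorentz invariance underlies both the Standard Model and general relativity, but it need not be exact in a theory that contains them both \cite{KS}. At accessible energies, Lorentz invariance violation (LIV) is described by the Standard-Model Extension (SME), in which constant background tensors are contracted with operators made of the known fields \cite{CK}. Many of its coefficients have been measured with great precision \cite{Tables}, and atomic experiments now also probe the operators of higher dimension that modify the propagation of fermions \cite{KV,Vargas}. Less is known about several of the operators that contain the electromagnetic field strength explicitly \cite{BP,DK}.

One of the most studied is the nonminimal coupling $\xi_{\mu}\tilde F^{\mu\nu}\bar\psi\gamma_{\nu}\psi$ of the electron \cite{Belich05}. Maciel, Anacleto, de Farias and Passos \cite{Maciel}, who write $\xi_{\mu}=\bar g(k_{AF})_{\mu}$, recently derived the force that it exerts on an electron in a Penning trap. From a shift of the cyclotron frequency quadratic in the coupling they obtained $\xi\lesssim2.32\times10^{4}\,\mathrm{eV}^{-1}$ for a space-like background, and they found no signal for a time-like one. Stronger direct limits exist. Electron--positron scattering gives about $10^{-12}\,\mathrm{eV}^{-1}$ \cite{Charneski,deBrito}. Belich \textit{et al.} \cite{Belich06} computed nonrelativistic level shifts in hydrogen and required them to be smaller than $10^{-10}$ eV, which corresponds to a few times $10^{-14}\,\mathrm{eV}^{-1}$.\footnote{The figures quoted in Ref.~\cite{Belich06}, such as $10^{-32}$, refer to Gaussian units and are not values in $\mathrm{eV}^{-1}$. Their criterion is expressed in natural units below Eq.~(\ref{CZ}).} These are the best direct limits on the electron coupling known to us. There is also a cutoff-dependent naturalness estimate \cite{BP}, which we discuss in the final section.

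Here we improve these limits by two routes. The first stays within the Dirac equation and the Penning trap, but replaces the free electron with one bound in a highly charged ion. The second uses the virtual electrons inside a nucleus, and builds on two earlier ideas. Groot Nibbelink and Pospelov \cite{GNP}, and later Bolokhov with the same authors \cite{BGNP}, noticed that an operator of this form containing the \textit{hadronic} current makes nuclear spins precess, and they estimated the order of magnitude of the effect. It is also known that loops with the nonminimal vertex generate higher-derivative terms in the photon action \cite{Mariz,Casana,Belchior}. We connect these observations, derive the nuclear interaction induced by a coupling that acts on the electron alone, and evaluate it for $^{3}$He. Lepton loops in nuclear fields have been used in a similar spirit to limit the electric dipole moment of the muon \cite{Ema}.

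The plan of the paper is the following. Section~\ref{SC1} defines the model and gives the energy of the polarized vacuum around static sources. Section~\ref{SC2} derives the spin Hamiltonians of a hydrogenlike ion and of the $^{3}$He nucleus. Section~\ref{SC3} compares them with published measurements, for space-like and time-like backgrounds. Section~\ref{SC4} collects the results and the assumptions on which they rest.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Electrodynamics with a Nonminimal Lorentz-Violating Coupling}
\label{SC1}
We use Heaviside--Lorentz units with $\hbar=c=1$, so that $e=\sqrt{4\pi\alpha}=0.3028$, $1\,\mathrm{T}=195.35\,\mathrm{eV}^{2}$ and $1\,\mathrm{fm}^{-3}=7.68\times10^{24}\,\mathrm{eV}^{3}$. The electron has charge $-e$ and mass $m$, and the Lagrangian is
\begin{equation}\label{L}
\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\bar\psi(i\gamma^{\mu}\partial_{\mu}-m)\psi+eA_{\mu}J^{\mu}-A_{\mu}j^{\mu}-\xi_{\mu}\tilde F^{\mu\nu}J_{\nu}.
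\end{equation}
Here $\tilde F^{\mu\nu}=\frac12\varepsilon^{\mu\nu\alpha\beta}F_{\alpha\beta}$, $J^{\mu}=\bar\psi\gamma^{\mu}\psi=(n,\mathbf J)$ is the electron number current, and $j^{\mu}=(\rho,\mathbf j)$ is the ordinary electromagnetic current of the nucleons. The background $\xi^{\mu}=(\xi_{0},\bxi)$ has mass dimension $-1$. To first order in $\xi_\mu$, energy shifts are expectation values of
\begin{equation}\label{Hxi}
H_{\xi}=\int d^{3}x\,\Big[n\,\bxi\cdot\mathbf B+\mathbf J\cdot\big(\bxi\times\mathbf E-\xi_{0}\mathbf B\big)\Big],
\end{equation}
where the sign of $\varepsilon^{\mu\nu\alpha\beta}$ is chosen to reproduce the Hamiltonian of Ref.~\cite{Maciel}. The first term gives every electron a magnetic moment $-\bxi$ that is fixed in space and independent of its spin.

As is customary in the SME \cite{Tables}, we take one coefficient to be nonzero at a time. Since loops will appear, we impose this condition on physical quantities:
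\begin{itemize}
\item[(i)] a free electron, proton or neutron at rest in zero field shows no spin precession, that is, its renormalized coefficient $b_{\mu}$ vanishes;
\item[(ii)] the nucleons have no LIV interaction of their own, and in particular no spin-independent magnetic moment.
\end{itemize}

The operator (\ref{Hxi}) acts even when no real electron is present, because a source $j^{\mu}$ polarizes the vacuum. At first order in $\xi_{\mu}$, the induced current is that of ordinary QED. For static sources, and at one loop, its Fourier transform is \cite{Uehling,BLP}
\begin{equation}\label{Jind}
-e\,\langle J^{\mu}(\mathbf q)\rangle=\Pi(q)\,j^{\mu}(\mathbf q),
\end{equation}
with
\begin{equation}\label{Pi}
\Pi(q)=\frac{2\alpha}{3\pi}\int_{1}^{\infty}du\,w(u)\,\frac{q^{2}}{q^{2}+4m^{2}u^{2}},\qquad
w(u)=\Big(1+\frac{1}{2u^{2}}\Big)\frac{\sqrt{u^{2}-1}}{u^{2}}.
\end{equation}
We shall need the two standard limits \cite{BLP}
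\begin{equation}\label{limits}
\Pi(q)\simeq\frac{\alpha}{3\pi}\Big(\ln\frac{q^{2}}{m^{2}}-\frac53\Big)\quad(q\gg m),\qquad
\int_{1}^{\infty}du\,w(u)\,e^{-2muR}\simeq\ln\frac{1}{mR}-\gamma_{E}-\frac56\quad(mR\ll1),
\end{equation}
where $\gamma_{E}$ is Euler's constant. The subtraction $\Pi(0)=0$ in Eq.~(\ref{Pi}) is fixed by condition (ii). Otherwise a proton would carry an induced electron number $-\Pi(0)$, and with it a spin-independent moment. The same subtraction makes $\int n\,d^{3}x$ the true electron number \cite{CMW}. It also shows that this loop induces no Carroll--Field--Jackiw term and does not affect light in vacuum, where $j^{\mu}=0$.

We now insert Eq.~(\ref{Jind}) into Eq.~(\ref{Hxi}). The static Maxwell equations give $\mathbf j=i\mathbf q\times\mathbf B$, $\mathbf E=-i\mathbf q\rho/q^{2}$ and $\mathbf q\cdot\mathbf B=0$. Therefore
\begin{equation}\label{identity}
\mathbf j\cdot(\bxi\times\mathbf E^{*})=\frac{\rho^{*}}{q^{2}}\,(\mathbf q\times\mathbf B)\cdot(\mathbf q\times\bxi)=\rho^{*}\,\bxi\cdot\mathbf B .
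\end{equation}
The two terms of Eq.~(\ref{Hxi}) that contain $\bxi$ are thus equal, and the energy of the polarized vacuum is
\begin{equation}\label{Hvac}
H_{\rm vac}=-\frac1e\dq\Pi(q)\Big[2\rho^{*}(\mathbf q)\,\bxi\cdot\mathbf B(\mathbf q)-\xi_{0}\,\mathbf j^{*}(\mathbf q)\cdot\mathbf B(\mathbf q)\Big].
\end{equation}
Any system in which charge and magnetic field overlap on distances below $1/m=386$ fm is therefore sensitive to the electron coupling. The terms with $\xi_{0}$ in Eqs.~(\ref{Hxi}) and (\ref{Hvac}) are odd under parity, so they do not shift a bound state of definite parity in its rest frame.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound Fermions in LIV Scenarios}
\label{SC2}
In uniform static fields, Eq.~(\ref{Hxi}) only adds constants to the potentials felt by an electron. Frequency shifts require field gradients. The electric gradient of the trap considered in Ref.~\cite{Maciel} is about $4\times10^{-9}\,\mathrm{eV}^{3}$. By comparison, the mean value of $\nabla\cdot\mathbf E$ is $5\times10^{9}\,\mathrm{eV}^{3}$ for the electron in hydrogen and exceeds $10^{22}\,\mathrm{eV}^{3}$ inside a nucleus. This is the reason for turning to bound systems.

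Consider first one electron bound to a spinless point nucleus, with $\mathbf E=Ze\,\hat{\mathbf r}/4\pi r^{2}$. The perturbation of the Dirac Hamiltonian is
\begin{equation}\label{hfs}
\delta H=\frac{Ze}{4\pi r^{2}}\,\bm\alpha\cdot(\bxi\times\hat{\mathbf r}).
\end{equation}
This is the hyperfine interaction that a nuclear magnetic moment $Z\bxi$ would produce. The unperturbed ground state is
\begin{equation}
\psi\propto r^{\gamma-1}e^{-Z\alpha mr}\begin{pmatrix}\chi\\ ia\,\bsig\cdot\hat{\mathbf r}\,\chi\end{pmatrix},\qquad
\gamma=\sqrt{1-(Z\alpha)^{2}},\qquad a=\frac{Z\alpha}{1+\gamma}.
\end{equation}
Writing $\mathbf s=\chi^{\dagger}\bsig\chi$ and using $2a/(1+a^{2})=Z\alpha$, we find
\begin{equation}
\psi^{\dagger}\bm\alpha\psi=Z\alpha\,\psi^{\dagger}\psi\;\mathbf s\times\hat{\mathbf r},\qquad
\Big\langle\frac1{r^{2}}\Big\rangle=(2Z\alpha m)^{2}\,\frac{\Gamma(2\gamma-1)}{\Gamma(2\gamma+1)}=\frac{2(Z\alpha m)^{2}}{\gamma(2\gamma-1)}.
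\end{equation}
The angular average of $(\mathbf s\times\hat{\mathbf r})\cdot(\bxi\times\hat{\mathbf r})$ is $\frac23\bxi\cdot\mathbf s$. Hence, within the ground-state doublet,
\begin{equation}\label{CZ}
\delta H=C_{Z}\,\bxi\cdot\bsig,\qquad
C_{Z}=\frac{Ze\,(Z\alpha)^{3}m^{2}}{3\pi\,\gamma(2\gamma-1)}=\frac{3260\,Z^{4}}{\gamma(2\gamma-1)}\ \mathrm{eV}^{2}.
\end{equation}
The denominator is Breit's relativistic factor for the hyperfine splitting \cite{Breit}, as Eq.~(\ref{hfs}) requires. For $Z=1$, the criterion of Ref.~\cite{Belich06} becomes $\xi\lesssim10^{-10}\,\mathrm{eV}/C_{1}=3\times10^{-14}\,\mathrm{eV}^{-1}$. The factor $Z^{4}$ makes a highly charged ion a much better probe.

\subsection{Spin Dynamics of Helium-3 in the Lorentz-Violating Background}
We next apply Eq.~(\ref{Hvac}) to the $^{3}$He nucleus, labelling the protons by $1,2$ and the neutron by $3$. Nucleons move slowly, so the static kernel is adequate. We work in the impulse approximation, in which the nuclear current is the sum of the currents of the nucleons, and we neglect the small charge form factor of the neutron. Then
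\begin{equation}\label{sources}
\rho(\mathbf q)=e\,G_{E}(q)\sum_{k=1,2}e^{-i\mathbf q\cdot\mathbf r_{k}},\qquad
\mathbf B(\mathbf q)=\sum_{l=1}^{3}\mu_{l}\,G_{M}^{l}(q)\big[\bsig_{l}-\hat{\mathbf q}(\hat{\mathbf q}\cdot\bsig_{l})\big]e^{-i\mathbf q\cdot\mathbf r_{l}}+\mathbf B_{\rm orb}(\mathbf q).
\end{equation}
The $\mu_{l}$ are the nucleon magnetic moments, all form factors equal one at $q=0$, and $\mathbf B_{\rm orb}$ is produced by the orbital motion of the protons.

In the product $\rho^{*}\mathbf B$, the terms with $k=l$ belong to the self-energy of a free nucleon. They are part of its renormalized $b_{\mu}$ and are removed by condition (i). What remains is the finite two-nucleon interaction
\begin{equation}\label{V}
V=-2\sum_{k=1,2}\ \sum_{l\neq k}\mu_{l}\dq\Pi(q)\,G_{E}(q)\,G_{M}^{l}(q)\,e^{i\mathbf q\cdot(\mathbf r_{k}-\mathbf r_{l})}\;\bxi\cdot\big[\bsig_{l}-\hat{\mathbf q}(\hat{\mathbf q}\cdot\bsig_{l})\big]+V_{\rm orb},
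\end{equation}
where $V_{\rm orb}$ is the scalar product of $\bxi$ with a spin-independent vector operator.

To take the expectation value, let $\mathbf S_{pp}=(\bsig_{1}+\bsig_{2})/2$ and split the nuclear state as $\Psi=\Psi_{0}+\Psi_{1}$ according to $S_{pp}=0,1$. The neutron--proton terms of $V$ and the operator $V_{\rm orb}$ contain no proton spin. The proton--proton terms contain the spins only through $\bsig_{1}+\bsig_{2}$, because their kernel is even in $\mathbf r_{1}-\mathbf r_{2}$. It follows that
\begin{equation}\label{comm}
[V,\mathbf S_{pp}^{2}]=0,\qquad\langle\Psi_{1}|V|\Psi_{0}\rangle=0 .
\end{equation}
The $D$ wave of $^{3}$He has total spin $3/2$ and lies entirely in $\Psi_{1}$. There is therefore no $S$--$D$ interference, although $V$ has a tensor part. The component $\Psi_{0}$ has probability $P_{0}\simeq0.90$ \cite{Friar}. We drop the diagonal contribution of $\Psi_{1}$, whose weight is $1-P_{0}$.

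Apart from a negligible $P$ wave, $\Psi_{0}$ is the product of a rotationally invariant spatial function, the proton singlet, and a neutron spinor that carries the nuclear spin $\bsig/2$. In this state $V_{\rm orb}$ averages to zero by rotational invariance, and the proton--proton terms vanish because $\mathbf S_{pp}\Psi_{0}=0$. The two neutron--proton terms are equal. The normalized average $S(q)=\langle e^{i\mathbf q\cdot(\mathbf r_{1}-\mathbf r_{3})}\rangle$ depends only on $|\mathbf q|$, so the transverse projector in Eq.~(\ref{V}) averages to $2/3$. We obtain
\begin{equation}\label{HHe}
\delta H_{\rm He}=-\frac83\,P_{0}\,\mu_{n}\,D\;\bxi\cdot\bsig,\qquad
D=\dq\Pi(q)\,\tilde f(q),\qquad\tilde f=G_{E}\,G_{M}^{n}\,S .
\end{equation}
Comparison with the Zeeman energy $-\mu_{h}\bsig\cdot\mathbf B$ shows that the nucleus precesses as it would in a magnetic field
\begin{equation}\label{beta}
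\bm\beta^{N}=\kappa\,\bxi,\qquad\kappa=\frac83\,P_{0}\,\frac{\mu_{n}}{\mu_{h}}\,D=2.16\,D,
\end{equation}
where $\mu_{n}/\mu_{h}=0.899$ is the ratio of the neutron and $^{3}$He moments.

\subsection{Size of the Nuclear Matrix Element}
The function $\tilde f$ is the Fourier transform of $f(r)$, the distribution of neutron--proton separations folded with the nucleon form factors. It is normalized to one, and its mean-square radius is
\begin{equation}
s^{2}=\langle r_{13}^{2}\rangle+r_{0}^{2},\qquad r_{0}^{2}=(0.84\,\mathrm{fm})^{2}+(0.86\,\mathrm{fm})^{2}=1.45\,\mathrm{fm}^{2}.
\end{equation}
The two lengths in $r_0^2$ are the charge radius of the proton and the magnetic radius of the neutron \cite{PDG}. The charge radius of $^{3}$He, $1.97$ fm \cite{Sick}, gives a point-proton mean-square radius $r_{\rm pt}^{2}\simeq3.2\,\mathrm{fm}^{2}$. For three equal masses, $9r_{\rm pt}^{2}=2\langle r_{12}^{2}\rangle+\langle r_{13}^{2}\rangle$. The dominant component of the wave function is spatially symmetric, so we take $\langle r_{13}^{2}\rangle=3r_{\rm pt}^{2}=9.6\,\mathrm{fm}^{2}$ and $s^{2}=11.05\,\mathrm{fm}^{2}$. The stronger neutron--proton attraction would lower this value and increase $D$.

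For a Gaussian profile, $\tilde f=e^{-q^{2}s^{2}/6}$, the relevant momenta are of order $100$ MeV and the first limit in Eq.~(\ref{limits}) applies. The mean of $\ln(q^{2}s^{2}/6)$ with weight $\tilde f\,d^3q$ is $2-\gamma_{E}-2\ln2$, which gives
\begin{equation}\label{DG}
D_{G}(s^{2})=\frac{\alpha}{3\pi}\Big(\frac{3}{2\pi s^{2}}\Big)^{3/2}\Big[\ln\frac{3}{2m^{2}s^{2}}+\frac13-\gamma_{E}\Big].
\end{equation}

The short-range repulsion between nucleons can be included by taking a distribution of separations proportional to $e^{-3r^{2}/2\ell^{2}}(1-e^{-r^{2}/r_{c}^{2}})$, which vanishes at the origin. With Gaussian nucleon form factors, $f$ is then a difference of two Gaussians, and
\begin{equation}\label{Dhole}
D=\frac{D_{G}(\ell^{2}+r_{0}^{2})-\eta\,D_{G}(\ell_{1}^{2}+r_{0}^{2})}{1-\eta},\qquad
\frac1{\ell_{1}^{2}}=\frac1{\ell^{2}}+\frac{2}{3r_{c}^{2}},\qquad\eta=\frac{\ell_{1}^{3}}{\ell^{3}}.
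\end{equation}
The length $\ell$ is fixed by $(\ell^{2}-\eta\ell_{1}^{2})/(1-\eta)=\langle r_{13}^{2}\rangle$. This gives $\ell^{2}\simeq9.4\,\mathrm{fm}^{2}$ for a typical core, $r_{c}=0.7$ fm, and $\ell^{2}\simeq9.2\,\mathrm{fm}^{2}$ for a deliberately large one, $r_{c}=1.0$ fm.

We can also bound $D$ from below for every non-increasing profile $f$ with the given $s^{2}$. Let $f_{R}$ be the normalized uniform distribution on a ball of radius $R$. With $\lambda=2mu$,
\begin{equation}
\dq\frac{q^{2}}{q^{2}+\lambda^{2}}\,\tilde f_{R}(q)=f_{R}(0)-\lambda^{2}\!\int d^{3}r\,\frac{e^{-\lambda r}}{4\pi r}\,f_{R}(r)=\frac{3}{4\pi R^{3}}\,(1+\lambda R)\,e^{-\lambda R}.
\end{equation}
Since $(1+\lambda R)e^{-\lambda R}=(1-R\,\partial_{R})e^{-\lambda R}$, Eqs.~(\ref{Pi}) and (\ref{limits}) give the matrix element of the ball as
\begin{equation}\label{DR}
D_{R}=\frac{\alpha}{2\pi^{2}R^{3}}\int_{1}^{\infty}du\,w(u)\,(1+\lambda R)\,e^{-\lambda R}\simeq\frac{\alpha}{2\pi^{2}R^{3}}\Big[\ln\frac1{mR}-\gamma_{E}+\frac16\Big].
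\end{equation}
In terms of $y=R^{2}$, the exact expression is a positive superposition of the functions $(y^{-3/2}+\lambda y^{-1})\,e^{-\lambda\sqrt y}$. Each is a product of two positive, decreasing, convex functions. Thus $D_{R}$ is decreasing and convex in $R^{2}$.

A non-increasing $f$ is a mixture of balls, $f=\int d\nu(R)\,f_{R}$, with $d\nu=-\frac{4\pi}{3}R^{3}\,df(R)\geq0$. Its normalization and radius imply $\int d\nu=1$ and $\int R^{2}d\nu=\frac53s^{2}$. Jensen's inequality then yields
\begin{equation}\label{Jensen}
D=\int d\nu(R)\,D_{R}\ \geq\ D_{R_{0}}=1.9\times10^{-5}\,\mathrm{fm}^{-3},\qquad R_{0}=\sqrt{5s^{2}/3}=4.29\,\mathrm{fm}.
\end{equation}

Table~\ref{T1} lists the results. The profiles with a core need not be monotonic, but they also lie above the value (\ref{Jensen}) by more than a factor of two. We adopt the smallest entry, which corresponds to
\begin{equation}\label{kappa}
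\kappa=3.15\times10^{20}\,\mathrm{eV}^{3}.
\end{equation}

\begin{table}[h]
\caption{The matrix element $D$ for four profiles with the same mean-square radius. The last column is the limit that follows from Eq.~(\ref{betaperp}).}
\label{T1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Profile & $f(0)$ $(10^{-3}\,\mathrm{fm}^{-3})$ & $D$ $(10^{-5}\,\mathrm{fm}^{-3})$ & Limit on $\xi_{\perp}$ $(10^{-35}\,\mathrm{eV}^{-1})$\\
\hline
Gaussian, Eq.~(\ref{DG}) & 9.0 & 6.7 & 1.5\\
Core with $r_{c}=0.7$ fm, Eq.~(\ref{Dhole}) & 7.3 & 5.2 & 1.9\\
Core with $r_{c}=1.0$ fm, Eq.~(\ref{Dhole}) & 6.0 & 4.1 & 2.4\\
Uniform ball, Eq.~(\ref{Jensen}) & 3.0 & 1.9 & 5.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Penning Traps and Comagnetometers}
\label{SC3}
The Hamiltonians (\ref{CZ}) and (\ref{HHe}) involve the components of the background in the laboratory. We take $\xi^{\mu}$ to be constant in the Sun-centered frame, whose $Z$ axis is parallel to the rotation axis of the Earth \cite{Tables}, and we define $\xi_{\perp}=(\xi_{X}^{2}+\xi_{Y}^{2})^{1/2}$. A laboratory moving with a small velocity $\mathbf v$ relative to a frame in which the components are $(\xi_{0},\bxi)$ sees, up to a rotation of its axes,
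\begin{equation}\label{boost}
\bxi_{\rm lab}=\bxi-\xi_{0}\mathbf v .
\end{equation}

\subsection{Trapped Ion in the LIV Scenario}
In a Penning trap, the $g$ factor of a hydrogenlike ion is obtained from the ratio of its Larmor and cyclotron frequencies. By Eq.~(\ref{CZ}), the Larmor frequency in a field $B\hat{\mathbf z}$ is $\omega_{L}=g\mu_{B}B+2C_{Z}\xi_{z}$, with $\mu_{B}=e/2m$. The cyclotron frequency is affected only through the trap gradients, which are negligible here. The measured $g$ factor is therefore displaced by
\begin{equation}\label{dg}
\delta g=\frac{2C_{Z}}{\mu_{B}B}\,\bar\xi_{z},
\end{equation}
where the bar denotes an average over the measurement.

Morgner \textit{et al.} \cite{Morgner} studied $^{118}\mathrm{Sn}^{49+}$, whose nucleus has no spin, in a field of $4$ T. Their measured and calculated values differ by $g_{\rm exp}-g_{\rm th}=(2.4\pm3.0)\times10^{-7}$, so that $|\delta g|<8.4\times10^{-7}$ at two standard deviations. For $Z=50$ we have $\gamma(2\gamma-1)=0.803$ and $C_{Z}=2.54\times10^{10}\,\mathrm{eV}^{2}$, while $\mu_{B}B=2.32\times10^{-4}$ eV. Nuclear-size and radiative corrections to a hyperfine matrix element amount to a few percent at this $Z$ \cite{Shabaev}, and we reduce $C_{Z}$ by $5\%$ to cover them. Equation~(\ref{dg}) then gives
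\begin{equation}\label{limtrap}
|\bar\xi_{z}|\lesssim4\times10^{-21}\,\mathrm{eV}^{-1}.
\end{equation}
Like the result of Ref.~\cite{Maciel}, this is a Penning-trap limit on one laboratory component, derived from the Dirac equation. It is smaller by more than 24 orders of magnitude, and it lies about seven orders below the hydrogen limit. It does not use the matrix element $D$.

\subsection{Comagnetometer in the LIV Scenario}
A K--$^{3}$He comagnetometer contains polarized potassium and helium in one cell and is operated so that ordinary magnetic fields cancel. Its signal is proportional to the projection on a sensitive axis of
\begin{equation}\label{signal}
\bm\beta^{N}-\bm\beta^{e}+\bm\Omega/\gamma_{h}.
\end{equation}
Here $\bm\beta^{e}$ is the anomalous field acting on the potassium spin, $\bm\Omega$ is the rotation rate of the apparatus, and $\gamma_{h}$ is the gyromagnetic ratio of $^{3}$He \cite{Brown}.

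The nuclear term (\ref{beta}) dominates the other effects of $\bxi$ on this signal. The two atomic electrons of helium produce a field of magnitude $\frac23n(0)\,\xi\sim10^{11}\,\mathrm{eV}^{3}\,\xi$ at the nucleus. By Eq.~(\ref{hfs}), the valence electron of potassium has $\beta^{e}\sim ZB_{\rm hf}\,\xi/\mu_{B}\sim10^{12}\,\mathrm{eV}^{3}\,\xi$, where $B_{\rm hf}\simeq60$ T is its hyperfine field. Both are more than eight orders of magnitude below $\kappa\xi$. The potassium nucleus acquires a field analogous to (\ref{beta}), but this enters $\bm\beta^{e}$ with the ratio of the nuclear and electronic moments, which is below $10^{-3}$. Finally, the magnetization $-n\bxi$ of the surrounding matter produces an ordinary magnetic field, which the instrument rejects.

\begin{itemize}
\item \textit{Space-like background: $\xi_{0}=0$ in the Sun-centered frame}
\end{itemize}

From the sidereal variation of the signal, Brown \textit{et al.} \cite{Brown} obtained
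\begin{equation}
\beta_{X}^{N}=(0.001\pm0.019\pm0.010)\,\mathrm{fT},\qquad\beta_{Y}^{N}=(0.032\pm0.019\pm0.010)\,\mathrm{fT}.
\end{equation}
The statistical and systematic errors combine to $0.0215$ fT. Treating the two components as independent, the $95\%$ confidence region is a disc of radius $2.45\times0.0215$ fT around the measured point. Every point of this disc satisfies
\begin{equation}\label{betaperp}
\beta_{\perp}^{N}<0.085\,\mathrm{fT}=1.66\times10^{-14}\,\mathrm{eV}^{2}.
\end{equation}
Dividing by Eq.~(\ref{kappa}) and rounding upward, we reach our main result,
\begin{equation}\label{main}
\xi_{\perp}=|\bar g\,\mathbf k_{AF}|_{\perp}\lesssim6\times10^{-35}\,\mathrm{eV}^{-1}=6\times10^{-26}\,\mathrm{GeV}^{-1}.
\end{equation}

The component $\xi_{Z}$ produces no sidereal variation. By Eq.~(\ref{signal}), it imitates a change in the rotation rate of the Earth, which is equivalent to a field $\Omega_{\oplus}/|\gamma_{h}|=358$ fT. Reference~\cite{Brown} reports that the independently calibrated north--south signal agrees with the rotation of the Earth within $2\%$. This was stated as a consistency check, without a confidence level, so we double the tolerance. Then $|\beta_{Z}^{N}|\lesssim14$ fT, and
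\begin{equation}\label{limZ}
|\xi_{Z}|\lesssim9\times10^{-33}\,\mathrm{eV}^{-1}.
\end{equation}
Equations~(\ref{main}) and (\ref{limZ}) together cover every orientation of $\bxi$.

\begin{itemize}
\item \textit{Time-like background: $\bxi=0$ in the cosmic frame}
\end{itemize}

A background can be purely time-like in only one frame, for which the usual choice is that of the cosmic microwave background (CMB). The Sun moves through this frame with speed $1.23\times10^{-3}$ at declination $-7^{\circ}$ \cite{PDG,Brown}. The orbital motion of the Earth changes the velocity by about $10^{-4}$, so its equatorial part always exceeds $1.1\times10^{-3}$. Equations~(\ref{boost}), (\ref{betaperp}) and (\ref{kappa}) then give
\begin{equation}\label{limT}
|\xi_{0}^{\rm CMB}|\lesssim5\times10^{-32}\,\mathrm{eV}^{-1}.
\end{equation}

One may prefer to impose condition (ii) at a high scale $\Lambda$, where the coupling is generated. At one loop, minimal subtraction at that scale replaces $\Pi$ by $\Pi-\Pi_{\Lambda}$, so that
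\begin{equation}
D\ \to\ D-\Pi_{\Lambda}\,f(0),\qquad\Pi_{\Lambda}=\frac{\alpha}{3\pi}\ln\frac{\Lambda^{2}}{m^{2}}.
\end{equation}
For $\Lambda\geq10$ GeV we have $\Pi_{\Lambda}\geq1.53\times10^{-2}$, whereas $D/f(0)\leq7.5\times10^{-3}$ for all the profiles of Table~\ref{T1}. The effect then changes sign and grows in magnitude, and the limits (\ref{main})--(\ref{limT}) still hold. A cancellation requires $\Lambda$ to be a few tens of MeV. This amounts to giving the proton a coupling of its own, tuned against that of the electron.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remarks}
\label{SC4}
We have derived two effects linear in the electron coupling $\xi_{\mu}=\bar g(k_{AF})_{\mu}$. In a hydrogenlike ion, the background acts as a fixed nuclear magnetic moment $Z\bxi$, and an existing Penning-trap measurement limits its axial component to $4\times10^{-21}\,\mathrm{eV}^{-1}$. In $^{3}$He, the polarized electron vacuum generates a two-nucleon interaction that rotates the nuclear spin, and comagnetometer data give $\xi_{\perp}\lesssim6\times10^{-35}\,\mathrm{eV}^{-1}$. The latter value is 38 orders of magnitude below the result of Ref.~\cite{Maciel} and about 20 below the best earlier direct limit. It is also less than $10^{-6}$ times the inverse Planck mass.

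The two results rest on different grounds. Both assume that no other LIV coefficient cancels the signal. Beyond this, the ion limit needs only first-order perturbation theory in the Dirac equation. The helium limits also need the impulse approximation, and the inequality (\ref{Jensen}) controls only the shape of the pair distribution within that approximation. We have not computed meson-exchange currents or other short-distance hadronic contributions. Because the interaction has short range, these may be comparable to the term we kept. The helium limits should therefore be read as order-of-magnitude bounds that scale as $1/|D|$. Even if such corrections cancelled $99\%$ of the Gaussian value of $D$, the equatorial limit would be $1.5\times10^{-33}\,\mathrm{eV}^{-1}$.

Our limits should be distinguished from the naturalness argument of Ref.~\cite{BP}. With an ultraviolet cutoff $\Lambda_{\rm UV}$, the coupling contributes to $b_{\mu}$ an amount of order $\Lambda_{\rm UV}^{2}\xi_{\mu}$ times a loop factor. For a cutoff at the weak scale, this suggests values of $\xi_{\mu}$ even smaller than (\ref{main}). That contribution, however, depends on the ultraviolet completion, is absent in dimensional regularization, and is absorbed in the renormalized $b_{\mu}$. The effects computed here are finite, and they remain when the renormalized $b_{\mu}$ of the free particles vanish.

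The most useful next step is an evaluation of the operator (\ref{V}) with realistic three-nucleon wave functions and exchange currents. Extending it to $^{129}$Xe would allow the use of the more precise $^{3}$He--$^{129}$Xe comparison \cite{Allmendinger}. We have not used those data because both nuclei acquire an effective field and only the difference is measured.

\end{document}
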